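\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\sq}{\mathbin{\square_H}}
\newcommand{\co}{{\mathrm{co}H}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Mm}{\mathcal{M}}

\begin{document}

\title[Lifting Morita equivalences by base change]{Lifting Morita equivalences to
Hopf-Galois extensions by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Caenepeel, Crivei, Marcus and Takeuchi lifts a Morita equivalence
between the coinvariants of two $H$-Galois extensions $A$ and $B$ to an $H$-Morita
equivalence, provided that $A\sq B^\op$ acts on one of the connecting bimodules.
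We give a short proof by base change, which needs neither projectivity of $H$ nor
faithfulness in the flatness conditions.
\end{abstract}

\maketitle

\section*{Introduction}
The subject of this note is the Morita theory of Hopf-Galois extensions. Consider
right faithfully flat $H$-Galois extensions $R\subset A$ and $T\subset B$, and a
Morita equivalence between $R$ and $T$, given by bimodules ${}_RP_T$ and ${}_TQ_R$.
Suppose that the bimodule structure of $P$ extends to an action of the cotensor
product $A\sq B^\op$. Two questions arise.
\begin{enumerate}
\item Does the equivalence come from an $H$-Morita equivalence between $A$ and $B$?
\item Does $Q$ carry a matching action of $B\sq A^\op$, and is that action unique?
\end{enumerate}
For strongly graded algebras, the lifting problem was solved by Marcus, see
\cite{Marcus} and \cite[Theorem 5.1.2]{MarcusBook}. The main theorem of Caenepeel,
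Crivei, Marcus and Takeuchi \cite[Theorem 5.9, with Theorem 5.7]{CCMT} answers both
questions positively when $H$ is projective over the ground ring. It was applied to
$H$-Picard groups in \cite{CM}.

The proof in \cite{CCMT} is the only one for Hopf algebras that we know of. It forms
$M=A\ot_RP$ and completes it to a Morita context using the rational parts of
${}_A\mathrm{Hom}(M,A)$ and ${}_A\mathrm{End}(M)$. Most of the work goes into
constructing coactions on these modules, finding their coinvariants, and checking that
the structure maps are colinear \cite[4.6--4.14, 5.3, 5.4]{CCMT}.

All of that work can be avoided, because the lifted context can be written down
without reference to $B$ or to any Galois condition:
\[
\begin{pmatrix} R&P\\ Q&T\end{pmatrix}\ \subset\
\begin{pmatrix} A&A\ot_RP\\ Q\ot_RA&Q\ot_RA\ot_RP\end{pmatrix}.
\]
Here $H$ coacts on the factor $A$ alone, so colinearity of the products is just the
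fact that $A$ is a comodule algebra. It remains to recognize the lower right corner
as $B$, and one application of the structure theorem for relative Hopf modules does
this. As a construction of rings, this base change belongs to Miyashita's Morita
theory of ring extensions \cite[Section 3]{Miyashita}. From \cite{CCMT} we keep two
ideas: the way in which $B$ acts on $A\ot_RP$, and testing the resulting comparison
map on coinvariants. The second is a form of the familiar principle that a morphism
of Galois extensions over the same base is invertible, cf.\ \cite{Schneider}.

Sections~\ref{se:1} and~\ref{se:2} contain the known facts on Hopf modules and Hopf
bimodules that we need, with full proofs. The base change and the main theorem
(Theorem~\ref{th:main}) are in Section~\ref{se:3}. There $H$ need not be projective,
or even flat, and the two extensions need only be flat. In Section~\ref{se:4} we
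describe all the possible actions on $P$, and recover \cite[Theorem 5.7]{CCMT},
which also covers contexts that are not strict. The only result quoted without proof
is a part of the classical Morita theorem.

\section{Preliminary results}\label{se:1}
We fix a commutative ring $k$ and a Hopf algebra $H$ over $k$ whose antipode $S$ is
bijective. Comodules are right $H$-comodules, with coaction
$\rho(x)=x_{[0]}\ot x_{[1]}$, and $X^\co$ is the kernel of $x\mapsto\rho(x)-x\ot1$.
The letters $A$ and $B$ denote comodule algebras, and $R=A^\co$, $T=B^\co$. The
category ${}_A\Mm_B^H$ of Hopf bimodules consists of the $(A,B)$-bimodules with a
coaction satisfying
\[
\rho(axb)=a_{[0]}x_{[0]}b_{[0]}\ot a_{[1]}x_{[1]}b_{[1]}.
\]
A subscript $k$ is omitted. Tensor products of Hopf bimodules carry the coaction
$x\ot y\mapsto x_{[0]}\ot y_{[0]}\ot x_{[1]}y_{[1]}$, and modules given without a
coaction carry the trivial one.

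Let $X$ be a left $R$-module with an $R$-linear coaction. Since coinvariants form a
kernel, we have
\begin{equation}\label{eq:flat}
(V\ot_RX)^\co=V\ot_RX^\co\quad\text{for every flat right $R$-module $V$},
\end{equation}
and likewise with the sides exchanged.

We call $A$ a \emph{right (faithfully) flat $H$-Galois extension} if $A$ is
(faithfully) flat as a right $R$-module and the map
\[
\can':\ A\ot_RA\to A\ot H,\qquad a\ot a'\mapsto a_{[0]}a'\ot a_{[1]},
\]
is bijective. In the faithfully flat case this is the definition used in \cite{CCMT}.
The next lemma is classical, see \cite{DT,Schneider}.

\begin{lemma}\label{le:descent}
Let $A$ be a right flat $H$-Galois extension.
\begin{enumerate}
\item For $X\in{}_A\Mm^H$, the map $\mu_X:A\ot_RX^\co\to X$, $a\ot x\mapsto ax$, is
bijective.
\item For a left $R$-module $V$, the map $\eta_V:V\to(A\ot_RV)^\co$,
$v\mapsto1\ot v$, is bijective if $V$ is flat or if $A$ is faithfully flat.
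\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\can'\ot_AX:A\ot_RX\to X\ot H$ is bijective, and sends $a\ot x$ to
$a_{[0]}x\ot a_{[1]}$. Follow it by the bijection
$x\ot h\mapsto x_{[0]}\ot S^{-1}(h)x_{[1]}$ of $X\ot H$, whose inverse is
$x\ot h\mapsto x_{[0]}\ot x_{[1]}S(h)$. We obtain the bijection
\[
A\ot_RX\to X\ot H,\qquad a\ot x\mapsto ax_{[0]}\ot x_{[1]}.
\]
It is colinear when $H$ coacts only on the second factor of each side. The
coinvariants for these coactions are $A\ot_RX^\co$, by \eqref{eq:flat}, and
$X\ot1\cong X$. The induced bijection between them is $\mu_X$.

(2) For flat $V$, use \eqref{eq:flat}. For any $V$, the map $A\ot_R\eta_V$ is a right
inverse of the bijection $\mu_{A\ot_RV}$, so it is bijective. This settles the
faithfully flat case.
\end{proof}

In a Morita context $(R,T,P,Q,\alpha_1,\beta_1)$ we write the bimodule maps
$\alpha_1:P\ot_TQ\to R$ and $\beta_1:Q\ot_RP\to T$ as products, so that the axioms
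read $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$. The context is \emph{strict} if $\alpha_1$
and $\beta_1$ are surjective. In that case they are bijective, and $P$ and $Q$ are
finitely generated projective on both sides \cite[Chapter II, \S3]{Bass}.

\section{The structure of Hopf bimodules}\label{se:2}
The algebra $A\ot B^\op$ is an object of ${}_A\Mm_B^H$, with the tensor product
coaction and the actions $a(a'\ot b')b=aa'\ot b'b$. The cotensor product
$D=A\sq B^\op$ is the equalizer of the two maps that send $a\ot b$ to
\[
a_{[0]}\ot b\ot a_{[1]}\qquad\text{and}\qquad a\ot b_{[0]}\ot S^{-1}(b_{[1]}).
\]
Composing both with the bijection $a\ot b\ot h\mapsto a\ot b_{[0]}\ot hb_{[1]}$ shows
that $D=(A\ot B^\op)^\co$.

If $X\in{}_A\Mm_B^H$ and $x\in X^\co$, then $a\ot b\mapsto axb$ is a morphism
$A\ot B^\op\to X$ of Hopf bimodules, so it maps $D$ into $X^\co$. For $X=A\ot B^\op$,
this says that $D$ is a subalgebra, and that right multiplications by its elements
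are morphisms of Hopf bimodules. For general $X$, it says that $X^\co$ is a left
$D$-module. In the other direction, a left $D$-module $P$ gives a Hopf bimodule
\[
F(P)=(A\ot B^\op)\ot_DP.
\]
A left $D$-module is an $(R,T)$-bimodule through $R\ot T^\op\to D$. An action of $D$
on a given $(R,T)$-bimodule is always understood to extend the bimodule structure.

For faithfully flat $A$, the following is the structure theorem for Hopf bimodules,
see \cite{Schauenburg} and \cite[Theorems 2.4 and 4.2]{CCMT}. The proof is a shortened
form of the one in \cite{CCMT}.

\begin{proposition}\label{pr:structure}
Let $A$ be a right flat $H$-Galois extension, $P$ a left $D$-module, and
$X,Y\in{}_A\Mm_B^H$.
\begin{enumerate}
\item The map $A\ot_RP\to F(P)$, $a\ot p\mapsto(a\ot1)\ot p$, is an isomorphism in
${}_A\Mm^H$. If $P$ is $R$-flat or $A$ is faithfully flat, it identifies $P$ with
$F(P)^\co$ as a $D$-module.
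\item The map $F(X^\co)\to X$, $(a\ot b)\ot x\mapsto axb$, is an isomorphism in
${}_A\Mm_B^H$. Every $D$-linear map $g:X^\co\to Y^\co$ extends uniquely to a morphism
$X\to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma~\ref{le:descent}(1), applied to $A\ot B^\op$, gives an isomorphism
$A\ot_RD\to A\ot B^\op$ in ${}_A\Mm^H$, and it is right $D$-linear. Apply $-\ot_DP$,
and then Lemma~\ref{le:descent}(2).

(2) Under the isomorphism in (1), the map becomes $\mu_X$. Hence
$axb\mapsto ag(x)b$ is a well-defined morphism extending $g$. It is the only one,
since $X=AX^\co$.
\end{proof}

Now let $A$ and $B$ both be right flat $H$-Galois extensions, and let
$M\in{}_A\Mm_B^H$ and $N\in{}_B\Mm_A^H$ have coinvariants $P$ and $Q$. The maps
$\mu_M$ and $\mu_N$ give isomorphisms
$A\ot_RP\ot_TQ\cong M\ot_TQ\cong M\ot_BN$ in ${}_A\Mm^H$. If $P\ot_TQ$ is $R$-flat or
$A$ is faithfully flat, Lemma~\ref{le:descent}(2) therefore gives an identification
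\begin{equation}\label{eq:tensor}
P\ot_TQ=(M\ot_BN)^\co,\qquad p\ot_Tq=p\ot_Bq.
\end{equation}

\section{Morita equivalences}\label{se:3}
We use the two notions of context from \cite[Definitions 5.1 and 5.6]{CCMT}.

\begin{definition}
(1) A Morita context $(A,B,M,N,\alpha,\beta)$ is an \emph{$H$-Morita context} if $M$
and $N$ are Hopf bimodules and $\alpha$ and $\beta$ are colinear.

(2) Let $A$ and $B$ be right flat $H$-Galois extensions, and consider a Morita context
$(R,T,P,Q,\alpha_1,\beta_1)$ with actions of $A\sq B^\op$ on $P$ and of $B\sq A^\op$
on $Q$. Assume that the context is strict, or that both extensions are faithfully
flat. Then \eqref{eq:tensor} applies to $M=F(P)$ and $N=F(Q)$, and makes $P\ot_TQ$ a
module over $A\sq A^\op$. Likewise $Q\ot_RP$ is a module over $B\sq B^\op$. We speak
of a \emph{$\square_H$-Morita context} if $\alpha_1$ is $A\sq A^\op$-linear and
$\beta_1$ is $B\sq B^\op$-linear.
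\end{definition}

We first carry out the base change. No Galois condition is involved.

\begin{proposition}\label{pr:base}
Let $A$ be a comodule algebra with coinvariants $R$, and let
$(R,T,P,Q,\alpha_1,\beta_1)$ be a strict Morita context. Put
\[
M=A\ot_RP,\qquad N=Q\ot_RA,\qquad E=N\ot_AM=Q\ot_RA\ot_RP,
\]
with $H$ coacting on the factor $A$. Then $E$ is a comodule algebra, and $M$ and $N$
connect $A$ and $E$ in a strict $H$-Morita context. Its restriction to the
coinvariants is the given context.
\end{proposition}

\begin{proof}
Since $P$ and $Q$ are flat over $R$, \eqref{eq:flat} gives $M^\co=P$, $N^\co=Q$ and
$E^\co=Q\ot_RP$. We identify $E^\co$ with $T$ through $\beta_1$. The pairing
\[
M\ot N\to A,\qquad\langle a\ot p,\,q\ot a'\rangle=a(pq)a',
\]
is left and right $A$-linear. It is colinear because $pq$ is coinvariant. The products
\begin{gather*}
m(n\ot m')=\langle m,n\rangle m',\qquad (n\ot m)n'=n\langle m,n'\rangle,\\
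(n\ot m)(n'\ot m')=n\ot\langle m,n'\rangle m'
\end{gather*}
are therefore well defined and colinear. Take the pairing and the identity map
$N\ot_AM\to E$ as connecting maps. The associativity laws all follow from the
$A$-linearity of the pairing: either bracketing replaces each adjacent pair $m,n$ by
$\langle m,n\rangle$. On the coinvariants, all these products are those of the given
context.

Choose $q_i\in Q$ and $p_i\in P$ with $\sum_iq_ip_i=1$. The coinvariant element
\begin{equation}\label{eq:unit}
1_E=\sum_iq_i\ot p_i
\end{equation}
acts as the identity on $P$ and $Q$, hence on $M=AP$ and $N=QA$, and hence on both
sides of $E$. Thus $E$ is a comodule algebra and we have an $H$-Morita context. It is
strict, because the image of the pairing is an ideal of $A$ containing $PQ=R$.
\end{proof}

\begin{theorem}\label{th:main}
Let $A$ and $B$ be right flat $H$-Galois extensions of $R$ and $T$. Let
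$(R,T,P,Q,\alpha_1,\beta_1)$ be a strict Morita context, and suppose given a left
action of $A\sq B^\op$ on the bimodule $P$.
\begin{enumerate}
\item There is a strict $H$-Morita context $(A,B,M,N,\alpha,\beta)$, with
$M=A\ot_RP$ and $N=Q\ot_RA$, which on the coinvariants induces the given context and
the given action on $P$.
\item Exactly one left action of $B\sq A^\op$ on the bimodule $Q$ makes the given
context a strict $\square_H$-Morita context.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take the context of Proposition~\ref{pr:base}. By
Proposition~\ref{pr:structure}(1), $M=F(P)$ is also an object of ${}_A\Mm_B^H$, and
this structure induces the given action on $M^\co=P$. With the notation of
\eqref{eq:unit}, define
\[
\psi:\ B\to E=N\ot_AM,\qquad\psi(b)=\sum_iq_i\ot p_ib.
\]
This map is colinear, since $q_i$ and $p_i$ are coinvariant, and it is the identity on
$T$. For $m\in M$ we have
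\begin{equation}\label{eq:psi}
m\psi(b)=\sum_i\langle m,q_i\rangle p_ib=(m1_E)b=mb.
\end{equation}
It follows that $\psi(b)\psi(b')=\sum_iq_i\ot(p_ib)\psi(b')=\psi(bb')$, so $\psi$ is a
morphism of comodule algebras.

Through $\psi$, the algebra $E$ is an object of ${}_B\Mm^H$ with coinvariants $T$. By
Lemma~\ref{le:descent}(1) for $B$, the map
\[
\mu_E:\ B=B\ot_TE^\co\to E,\qquad b\mapsto\psi(b)1_E,
\]
is bijective. So $\psi$ is an isomorphism, and we may replace $E$ by $B$ in the
context. By \eqref{eq:psi}, the resulting action of $B$ on $M$ is that of $F(P)$.

(2) Since $N\in{}_B\Mm_A^H$, the algebra $B\sq A^\op$ acts on $N^\co=Q$, and $F(Q)=N$
by Proposition~\ref{pr:structure}(2). The maps $\alpha_1$ and $\beta_1$ are the
restrictions to coinvariants of the Hopf bimodule morphisms $\alpha$ and $\beta$, so
they have the required linearity.

Suppose that a second action on $Q$ gives a $\square_H$-Morita context, and let
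$N'\in{}_B\Mm_A^H$ be obtained from it by applying $F$. By \eqref{eq:tensor} and
Proposition~\ref{pr:structure}(2), $\alpha_1$ extends to a morphism
$\alpha':M\ot_BN'\to A$ in ${}_A\Mm_A^H$. The $(B,A)$-bimodule map
\[
N'\xrightarrow{\ \beta^{-1}\ot N'\ }N\ot_AM\ot_BN'\xrightarrow{\ N\ot\alpha'\ }N
\]
sends $q\in Q$ to $\sum_iq_i(p_iq)=q$. The two actions on $Q$ are restrictions of the
actions of $B\ot A^\op$ on $N'$ and on $N$, so they coincide.
\end{proof}

\section{Application to the classification of contexts}\label{se:4}
The proof above also tells us when an action on $P$ exists, and how many there are.

\begin{corollary}
Let $A$ and $B$ be right flat $H$-Galois extensions, and let
$(R,T,P,Q,\alpha_1,\beta_1)$ be a strict Morita context. The actions of $A\sq B^\op$
on the bimodule $P$ correspond bijectively to the isomorphisms of comodule algebras
$B\to Q\ot_RA\ot_RP$ that are the identity on $T$.
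\end{corollary}

\begin{proof}
An action gives the isomorphism $\psi$ above. Conversely, an isomorphism $\psi$ makes
$M=A\ot_RP$ a Hopf bimodule by $mb=m\psi(b)$, and so gives an action on $M^\co=P$. If
we start from an action, we recover it by \eqref{eq:psi}. If we start from $\psi$, then
$F(P)=M$ by Proposition~\ref{pr:structure}(2), and we recover
$\sum_iq_i\ot p_i\psi(b)=1_E\psi(b)=\psi(b)$.
\end{proof}

We did not use \cite[Theorem 5.7]{CCMT}, but it too follows quickly from
Section~\ref{se:2}. A morphism between two contexts over the same algebras is a pair
of maps between the connecting modules that preserve their structure and commute with
the connecting maps.

\begin{theorem}
Let $A$ and $B$ be right faithfully flat $H$-Galois extensions. Taking coinvariants is
an equivalence from the category of $H$-Morita contexts between $A$ and $B$ to the
category of $\square_H$-Morita contexts between $R$ and $T$. It preserves and reflects
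strictness.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:structure}, taking coinvariants is an equivalence between pairs
$(M,N)$ of Hopf bimodules and pairs $(P,Q)$ of modules over the cotensor products. By
the same proposition and \eqref{eq:tensor}, restriction is a bijection from Hopf
bimodule morphisms $\alpha:M\ot_BN\to A$ to $A\sq A^\op$-linear maps
$\alpha_1:P\ot_TQ\to R$. Here $\alpha=A\ot_R\alpha_1$, so $\alpha$ is surjective if and
only if $\alpha_1$ is. The same holds for $\beta$ and $\beta_1$.

The remaining conditions on a context, or on a morphism of contexts, are equalities
between left linear maps defined on tensor products of $M$ and $N$. Since $M=AP$ and
$N=BQ$, these tensor products are generated as left modules by tensors of elements of
$P$ and $Q$. So each condition holds if and only if it holds on the coinvariants.
\end{proof}

\end{document}
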